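\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\F}{\mathfrak F}
\newcommand{\Rem}{\mathcal R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[BMV and spectral shift: a short proof]{A short proof of the BMV theorem and of the positivity of spectral shift for relatively Schatten perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pradhan and Skripka recently proved a Bessis--Moussa--Villani (BMV) theorem for relatively Schatten perturbations of semibounded operators, and determined the sign of the corresponding spectral shift functions of all orders. We give a short proof of both results that uses only powers of the resolvent and no multilinear operator integrals. A proof of the underlying matrix inequality is included. The argument also extends the BMV theorem for $(x-\lambda)^{-r}$ from $r\ge 2n$ to $r>n-1$, which is optimal up to the endpoint.
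\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a self-adjoint operator in a separable complex Hilbert space, $V$ is a symmetric operator with $\dom V\supset\dom H$, and $H_t=H+tV$. The Schatten classes are denoted by $\Sc^p$. For integers $1\le k\le n$ consider the condition
\begin{equation}
V(H-i)^{-p}\in\Sc^{n/p}\qquad\text{for }p=1,\dots,n-k+1. \tag{$C_{n,k}$}
\end{equation}
Here $i$ may be replaced by any point of the resolvent set of $H$. The condition makes $V$ relatively compact. Hence, by the Kato--Rellich theorem, every $H_t$ is self-adjoint on $\dom H$, and is semibounded if $H$ is. Clearly
\begin{equation}\label{mono}
(C_{n,k})\ \text{ implies }\ (C_{\max(n,j),\,j})\quad\text{for every } j\ge k.
\end{equation}
Hypotheses 1 and 2 of Pradhan and Skripka \cite{PS2} are $(C_{n,1})$ and $(C_{n,n})$. Derivatives of operator-valued functions are taken in the operator norm, and are one-sided at endpoints.

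\begin{thm}\label{A}
Assume $H\ge m$, $V\ge0$ and $(C_{n,k})$. Let $f(x)=e^{-x}$, or let $f(x)=(x-\lambda)^{-r}$ with $\lambda<m$ and $r>n-k$. Then $t\mapsto f(H_t)$ is smooth on $[0,\infty)$, its $k$th derivative is trace class, and there is a finite positive measure $\nu$ such that
\begin{equation}\label{laplace}
(-1)^k\Tr\frac{d^k}{dt^k}f(H_t)=\int_{[0,\infty)}e^{-ts}\,d\nu(s),\qquad t\ge0.
\end{equation}
If $k=1$, then $f(H)-f(H_t)\in\Sc^1$ and
\begin{equation}\label{levy}
\Tr\big(f(H)-f(H_t)\big)=bt+\int_{(0,\infty)}(1-e^{-ts})\,d\mu(s),\qquad t\ge0,
\end{equation}
for a unique $b\ge0$ and a unique positive measure $\mu$ with $\int\min(1,s)\,d\mu(s)<\infty$.
\end{thm}

The second theorem concerns the Taylor remainder
\[
\Rem_k(f)=f(H+V)-\sum_{j=0}^{k-1}\frac1{j!}\,\frac{d^j}{dt^j}f(H_t)\Big|_{t=0}.
\]
A real function $\eta\in L^1_{\rm loc}(\R)$ is a \emph{spectral shift function of order $k$} for a class $\F\subset C^k(\R)$ if, for every $f\in\F$, we have $\Rem_k(f)\in\Sc^1$, $f^{(k)}\eta\in L^1(\R)$ and
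\begin{equation}\label{ssf}
\Tr\Rem_k(f)=\int_\R f^{(k)}(x)\,\eta(x)\,dx.
\end{equation}
We allow any class $\F$ with the following two properties. The classes in \cite{PS2} have them; see Section~\ref{compare}.
\begin{enumerate}
\item[(F1)] For some $N$, the class $\F$ contains every $f\in C^\infty(\R)$ such that $f^{(j)}(x)=O(|x|^{-N-j})$ as $|x|\to\infty$ for all $j\ge0$.
\item[(F2)] $\int_\R f^{(k)}P\,dx=0$ for all $f\in\F$ and all polynomials $P$ of degree less than $k$.
\end{enumerate}

\begin{thm}\label{B}
Assume $(C_{n,k})$, and let $\Lambda\in\R$ be a common lower (respectively, upper) bound of $H$ and $H+V$. Let $\eta$ be a spectral shift function of order $k$ for $\F$. Then exactly one such function $\hat\eta$ is supported in $[\Lambda,\infty)$ (respectively, $(-\infty,\Lambda]$). It differs from $\eta$ by a polynomial of degree less than $k$. Moreover, $\hat\eta\ge0$ if $k$ is even or $V\ge0$, and $\hat\eta\le0$ if $k$ is odd and $V\le0$.
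\end{thm}

\subsection*{Previous results}
The BMV conjecture \cite{BMV} for matrices was proved by Stahl \cite{St}. Hein\"avaara \cite{He} proved a stronger inequality, Proposition~\ref{matrix} below. It also follows from a pinching formula of Dinh, Le and Vuong \cite{DLV}, whose method was used in \cite{PRT} for bounded operators in finite von Neumann algebras.

For $V\in\Sc^k$, spectral shift functions exist by work of Krein ($k=1$), Koplienko ($k=2$), and Potapov, Skripka and Sukochev \cite{PSS} ($k\ge3$). In the relatively Schatten case their existence is due to van Nuland and Skripka \cite{NS} and to Chattopadhyay, van Nuland and Pradhan \cite{CNP}.

Starting from Hein\"avaara's inequality, Pradhan and Skripka proved the sign and BMV theorems for Schatten perturbations in \cite{PS1}. In \cite{PS2} they proved Theorems~\ref{A} and~\ref{B} under their Hypotheses 1 and 2, with $r\ge2n$ (and with $r\ge1$ in \eqref{levy} when $n=1$). Theirs is the only earlier proof known to us. It builds on \cite{PS1} and on multilinear operator integrals with unbounded arguments. Theorem~\ref{B} is obtained there by showing that the spectral shift functions of finite-rank approximations converge in $L^1_{\rm loc}$. This requires the deep estimate of \cite{PSS} and a duality argument in $L^1$ modulo polynomials. Theorem~\ref{B} is then used in the proof of \eqref{levy}.

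\subsection*{What is new}
We keep the general plan of \cite{PS1,PS2}: transfer the matrix inequality to operators, then apply Bernstein's theorem or Taylor's formula. The new point is that both theorems need the transfer only for superpositions of high resolvent powers $(x+z)^{-N}$.
\begin{itemize}
\item For these functions the operator derivatives are explicit products of resolvents and copies of $V$. One application of H\"older's inequality controls them, for all orders and under both hypotheses.
\item The sign of $\hat\eta$ is detected by polynomials in $1/x$. No spectral shift functions have to be approximated, so no estimate uniform in $f$ is needed.
\end{itemize}
The larger range of $r$ is a by-product. The function $\eta$ is part of the data of Theorem~\ref{B}, as it is in \cite{PS2}, and we do not reprove its existence. Theorem~\ref{A} does not depend on it. The correlation inequalities of \cite{PS2} are a separate application, which we do not discuss.

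The proofs use only textbook facts. From the theory of Schatten classes \cite{Si} we need H\"older's inequality, and the fact that $P_lXP_l\to X$ in $\Sc^p$ if $X\in\Sc^p$, $1\le p<\infty$, and the orthogonal projections $P_l$ tend strongly to $1$.

\section{Matrices}

The next result is \cite[Corollary 1.2]{He}. The proof is a shortened form of the argument of \cite[Theorem 3.1 and Lemma 3.2]{DLV}, and formula \eqref{pinch} is theirs.

We use Herglotz's theorem in the following form. Let $h\ge0$ be harmonic in the upper half-plane, with $yh(iy)\to M<\infty$ as $y\to\infty$. Then the measures $\pi^{-1}h(a+iy)\,da$ converge vaguely, as $y\downarrow0$, to a measure $\sigma$ of mass $M$, and $\sigma(\{a\})=\lim_{y\downarrow0}yh(a+iy)$.

\begin{prop}[Hein\"avaara]\label{matrix}
Let $A,B$ be Hermitian matrices and $k\ge1$. Let $f$ be smooth, with $f^{(k)}\ge0$, on an open interval containing $\spec A$. If $k$ is even or $B\ge0$, then $\frac{d^k}{dt^k}\Tr f(A+tB)\big|_{t=0}\ge0$.
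\end{prop}

\begin{proof}
Let $\Pi_a$ be the eigenprojections of $A$. Choose an orthonormal eigenbasis $(e_j)$ of $A$ that also diagonalizes every $\Pi_aB\Pi_a$, and put $a_j=\langle Ae_j,e_j\rangle$, $b_j=\langle Be_j,e_j\rangle$. For a matrix $X$ with eigenvalues $\mu_j$, counted with multiplicity, put $s(X)=\sum_j|\Im\mu_j|$. This is a continuous function of $X$. We claim that, if $B$ is invertible,
\begin{equation}\label{mass}
\frac1\pi\int_\R s\big((A-a)^{-1}B\big)\,da=\Tr|B|-\sum_j|b_j|.
\end{equation}

For $\Im z>0$ the matrix $(A-z)^{-1}B$ has no real eigenvalue. Indeed, if $Bv=\mu(A-z)v$ with $\mu$ real and $v\ne0$, then $\Im\langle Bv,v\rangle=0$ forces $\mu=0$, which is impossible. The sum of the eigenvalues in the upper half-plane is therefore holomorphic in $z$, being locally given by a contour integral, and so is the sum of those in the lower half-plane. Hence $h(z)=s((A-z)^{-1}B)\ge0$ is harmonic.

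As $y\to\infty$ we have $yh(iy)\to s(iB)=\Tr|B|$, so the Herglotz measure $\sigma$ of $h$ has mass $\Tr|B|$. The function $h$ is continuous up to $\R\setminus\spec A$, so $d\sigma=\pi^{-1}h(a)\,da$ on that set. Finally, for $a\in\spec A$,
\[
\sigma(\{a\})=\lim_{y\downarrow0}yh(a+iy)=s(i\Pi_aB)=s(i\Pi_aB\Pi_a)=\sum_{j:\,a_j=a}|b_j|.
\]
This proves \eqref{mass}.

Now let $B$ be arbitrary, and for $a\notin\spec A$, $b\in\R$ put
\[
G(a,b)=\frac1{2\pi}\,s\big((A-a)^{-1}(B-b)\big)\ge0.
\]
If $A-a$ or $B-b$ is definite, the product is similar to a Hermitian matrix. So $G$ vanishes outside $I_A\times I_B$, where $I_A,I_B$ are the convex hulls of the spectra. By \eqref{mass} applied to $B-b$, the function $G$ is integrable.

Let $t\ne0$ and $c\in\R\setminus\spec(A+tB)$. Apply \eqref{mass}, with the same basis, to $A+tB-c$ in place of $B$. Since $(A-a)^{-1}(A+tB-c)=1+t(A-a)^{-1}(B-\frac{c-a}t)$, we get
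\[
\Tr|A+tB-c|-\sum_j|a_j+tb_j-c|=2|t|\int_\R G\Big(a,\frac{c-a}t\Big)\,da.
\]
After changing $f$ outside a neighbourhood of $I_A$, we may assume $f\in C_c^\infty(\R)$. Then $f(x)=\frac12\int|x-c|f''(c)\,dc$. Integrating the last display against $\frac12f''(c)\,dc$ gives
\begin{equation}\label{pinch}
\Tr f(A+tB)=\sum_jf(a_j+tb_j)+t^2\iint f''(a+tb)\,G(a,b)\,da\,db,
\end{equation}
which also holds for $t=0$. The $k$th derivative at $t=0$ equals
\[
\sum_jf^{(k)}(a_j)\,b_j^k+k(k-1)\iint_{I_A\times I_B}f^{(k)}(a)\,b^{k-2}\,G(a,b)\,da\,db,
\]
where the integral is absent for $k=1$. Every term is nonnegative.
\end{proof}

\section{From matrices to operators}

Fix $1\le k\le n$. Call $f:(0,\infty)\to\R$ an \emph{$(n,k)$-test function} if it is a finite sum of functions of the form
\begin{equation}\label{test}
\int_{\Re z\ge0}\frac{d\rho(z)}{(x+z)^N},\qquad\text{where}\quad N\ge2n\quad\text{and}\quad\int(1+|z|)^{n-k-N}\,d|\rho|(z)<\infty.
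\end{equation}
Here $N$ is an integer and $\rho$ is a locally finite complex measure. The examples we need are $x^{-r}$ with $r>n-k$, and $e^{-x}$. Indeed, for any integer $N>\max(2n,r)$, the beta integral and Fourier inversion give
\[
x^{-r}=\frac{\Gamma(N)}{\Gamma(r)\Gamma(N-r)}\int_0^\infty\frac{s^{N-r-1}\,ds}{(x+s)^N},\qquad
e^{-x}=\frac{\Gamma(N)}{2\pi}\int_\R\frac{e^{iy}\,dy}{(x+iy)^N},
\]
and both measures satisfy \eqref{test}.

\begin{prop}\label{transfer}
Assume $(C_{n,k})$, and $H_t\ge\delta>0$ for $t\in[0,T]$. Let $f$ be an $(n,k)$-test function. Then $F(t)=f(H_t)$ is smooth on $[0,T]$, and $F^{(k)}$ is a continuous $\Sc^1$-valued function. If $f^{(k)}\ge0$ on $(0,\infty)$, then $\Tr F^{(k)}(t)\ge0$ when $k$ is even or $V\ge0$, and $\Tr F^{(k)}(t)\le0$ when $k$ is odd and $V\le0$.
\end{prop}

\begin{proof}
Call a pair $(H,V)$ \emph{admissible} if $H\ge\delta$ and $(C_{n,k})$ holds. Below, $p$ ranges over $1,\dots,n-k+1$.

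\smallskip
\emph{Step 1: every $(H_t,V)$ is admissible.} Put $K_t=H_t^{-1}$. The bounded operator $1+tVK_0=H_tK_0$ is bijective, and $K_t=K_0(1+tVK_0)^{-1}$. Hence $K_t$ and $VK_t$ are smooth in the operator norm. Telescoping $K_t^p-K_0^p$ with $K_t-K_0=-tK_tVK_0$ gives
\[
VK_t^p=(1-tVK_t)\,VK_0^p-t\sum_{j=1}^{p-1}(VK_t^j)\,K_t\,(VK_0^{p-j}).
\]
By H\"older's inequality and induction on $p$, the map $t\mapsto VK_t^p$ is continuous with values in $\Sc^{n/p}$.

\smallskip
\emph{Step 2: the derivatives.} For $\Re z\ge0$ put $U=(1+zK_t)^{-1}$ and $R=(H_t+z)^{-1}=K_tU$. Then $\|U\|\le1$ and $\|R\|\le|\delta+z|^{-1}$. By the resolvent identity, $\frac d{dt}R=-RVR$ and $\frac d{dt}(VR)=-(VR)^2$. Hence $(-1)^j\frac{d^j}{dt^j}R^N$ is a finite sum, depending only on $N$ and $j$, of \emph{words}
\[
W=R^{p_0}\,VR^{p_1}\cdots VR^{p_j},\qquad p_i\ge1,\quad p_0+\dots+p_j=N+j.
\]
Since $\|W\|\le\|VK_t\|^j|\delta+z|^{-N}$, we may differentiate $\int R^N\,d\rho(z)$ under the integral sign. So $F$ is smooth, and
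\[
F^{(k)}(t)=D(H_t,V),
\]
where $D$ is a fixed finite sum of integrals $(-1)^k\int W\,d\rho(z)$ of words with $j=k$. The same expression defines $D$ for every admissible pair.

\smallskip
\emph{Step 3: the estimate.} We claim that $D(H,V)\in\Sc^1$ for every admissible pair, and that $D(A_l,B_l)\to D(H,V)$ in $\Sc^1$ whenever the pairs $(A_l,B_l)$ are admissible and
\begin{equation}\label{conv}
\|A_l^{-1}-H^{-1}\|\to0,\qquad\|B_lA_l^{-p}-VH^{-p}\|_{n/p}\to0\quad\text{for each }p.
\end{equation}
Consider a word $W$ for the pair $(H,V)$, with $j=k$. As $V$ is symmetric, $W^*$ is the reversed word at $\bar z$, so we may assume $p_0\le p_k$. Then
\[
p_1+\dots+p_k\ge\tfrac12(N+k)\ge n\ge k.
\]
We can therefore choose integers $1\le q_i\le p_i$ with $q_1+\dots+q_k=n$. Necessarily $q_i\le n-k+1$. Now write $W$ as the ordered product
\begin{equation}\label{factor}
W=R^{p_0}\prod_{i=1}^k\big[(VH^{-q_i})\,U^{q_i}R^{p_i-q_i}\big].
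\end{equation}
It contains $N+k-n$ factors $R$, so H\"older's inequality gives
\[
\|W\|_1\le|\delta+z|^{\,n-k-N}\prod_{i=1}^k\|VH^{-q_i}\|_{n/q_i}.
\]
This bound is $|\rho|$-integrable by \eqref{test}. The operators $U$ and $R$ depend norm-continuously on $z$ and $H^{-1}$. So \eqref{factor} also shows that $W$ is $\Sc^1$-continuous, both in $z$ and under the convergence \eqref{conv}. The claim follows by dominated convergence. Together with Step 1, it shows that $F^{(k)}$ is continuous in $\Sc^1$.

\smallskip
\emph{Step 4: the sign.} By Step 1 it suffices to find the sign of $\Tr D(H,V)$ for an admissible pair. Round $H$ up to $A_l=\lceil lH\rceil/l$. This function of $H$ satisfies $0\le A_l-H\le1/l$ and has an orthonormal basis of eigenvectors, all in $\dom H$. Fix a dense sequence $(\xi_i)$ in the Hilbert space. Let $P_l$ be the projection onto the span of finitely many of these eigenvectors, chosen so that $\|\xi_i-P_l\xi_i\|\le1/l$ for $i\le l$. Then $P_l$ commutes with $A_l$ and $P_l\to1$ strongly.

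Put $B_l=P_lVP_l$. Since $HA_l^{-1}\to1$ in norm, we have $A_l^{-1}\to H^{-1}$ in norm and
\[
B_lA_l^{-p}=P_l\,(VH^{-p})\,(HA_l^{-1})^p\,P_l\longrightarrow VH^{-p}\quad\text{in }\Sc^{n/p}.
\]
By Step 3, $\Tr D(A_l,B_l)\to\Tr D(H,V)$.

Let $A,B$ be the restrictions of $A_l,B_l$ to the finite-dimensional space $\ran P_l$. Each word for $(A_l,B_l)$ vanishes on $\ker P_l$, and on $\ran P_l$ it is the corresponding word for $(A,B)$. Hence
\[
\Tr D(A_l,B_l)=\frac{d^k}{dt^k}\Tr f(A+tB)\Big|_{t=0}.
\]
If $V\ge0$ or $V\le0$, the same holds for $B$. Proposition~\ref{matrix}, applied to $-B$ when $V\le0$, gives the required sign.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{A}]
After a translation we may assume that $H\ge\delta>0$ and that $f(x)=e^{-x}$ or $f(x)=x^{-r}$. Then $H_t\ge\delta$ for all $t\ge0$. Put $F(t)=f(H_t)$.

Let $j\ge k$. The function $(-1)^jf$ is a $(\max(n,j),j)$-test function with nonnegative $j$th derivative. By \eqref{mono} and Proposition~\ref{transfer}, $F^{(j)}$ is continuous in $\Sc^1$ and $(-1)^j\Tr F^{(j)}\ge0$ on $[0,\infty)$. In particular, the integral in
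\begin{equation}\label{ftc}
F^{(j-1)}(t)-F^{(j-1)}(0)=\int_0^tF^{(j)}(\tau)\,d\tau
\end{equation}
converges in $\Sc^1$. So $\psi=(-1)^k\Tr F^{(k)}$ may be differentiated under the trace any number of times, and $(-1)^l\psi^{(l)}\ge0$ for all $l\ge0$. By Bernstein's theorem \cite[Theorem 1.4]{SSV}, $\psi$ is the Laplace transform of a positive measure $\nu$ on $[0,\infty)$, of mass $\psi(0)<\infty$. This is \eqref{laplace}.

If $k=1$, then \eqref{ftc} with $j=1$ shows that $F(0)-F(t)$ is trace class, with trace $\int_0^t\psi$. This is \eqref{levy} with $b=\nu(\{0\})$ and $d\mu(s)=s^{-1}d\nu(s)$ on $(0,\infty)$. Conversely, differentiating \eqref{levy} for $t>0$ shows that $b\delta_0+s\,d\mu(s)$ has Laplace transform $\psi$. This determines $b$ and $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Properties (F1) and (F2) are preserved when $\F$ is translated or reflected. Replacing $H$, $V$, $\eta(x)$ by $-H$, $-V$, $(-1)^k\eta(-x)$ reduces the case of an upper bound to that of a lower bound. After a translation, $\Lambda=1$. Then $H_t=(1-t)H+t(H+V)\ge1$ for $t\in[0,1]$. Derivatives at $t=0$ can be computed from the right, so $\Rem_k(f)$ depends only on the restriction of $f$ to $[1,\infty)$.

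In particular, $\int f^{(k)}\eta\,dx=0$ for all $f\in C_c^\infty((-\infty,1))$. Hence $\eta$ agrees a.e.\ on $(-\infty,1)$ with a polynomial $P$ of degree less than $k$. By (F2), $\hat\eta=\eta-P$ is a spectral shift function, and it is supported in $[1,\infty)$. Since $C_c^\infty(\R)\subset\F$, any two spectral shift functions differ by a polynomial. A polynomial vanishing on a half-line is zero, so $\hat\eta$ is unique.

To find the sign, take an integer $N\ge2n$ for which (F1) holds, and let $Q$ be a real polynomial. There is a finite real linear combination $f$ of $x^{-N},x^{-N-1},\dots$ with
\[
f^{(k)}(x)=x^{-N-k}\,Q(1/x)^2\ge0,\qquad x>0.
\]
It is an $(n,k)$-test function. Multiplied by a smooth cutoff equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$, it belongs to $\F$. Put $F(t)=f(H_t)$. By \eqref{ssf} and Taylor's formula, whose integral converges in $\Sc^1$ by Proposition~\ref{transfer},
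\[
\int_1^\infty Q(1/x)^2\,\frac{\hat\eta(x)}{x^{N+k}}\,dx=\Tr\Rem_k(f)=\int_0^1\frac{(1-t)^{k-1}}{(k-1)!}\,\Tr F^{(k)}(t)\,dt.
\]
By the same proposition, the right side has the sign claimed for $\hat\eta$. The case $Q=1$ shows that $x^{-N-k}\hat\eta\in L^1(1,\infty)$. By Weierstrass's theorem on $[0,1]$, every nonnegative $g\in C_c((1,\infty))$ is a uniform limit on $[1,\infty)$ of functions $Q(1/x)^2$. So $\int g\,x^{-N-k}\hat\eta\,dx$ has the claimed sign for every such $g$, and therefore $\hat\eta$ has it almost everywhere.
\end{proof}

\section{Comparison with the statements of Pradhan and Skripka}\label{compare}

\subsection*{Theorem~\ref{A} contains Theorems 5.1--5.3 of \cite{PS2}}
The first two are \eqref{levy}. The third is \eqref{laplace}, in view of \eqref{mono}. In \cite{PS2} the function $-f$ is used, extended smoothly to the left of $m$. The extension does not affect any operator for $t\ge0$.

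For $n\ge2$, the range $r>n-1$ in \eqref{levy} cannot be extended to any $r\in(0,n-1)$. Take $V=1$, and let $H$ be diagonal with eigenvalues $j^{1/(r+1)}$, $j\ge1$. Then $(C_{n,1})$ holds, because $H^{-n}\in\Sc^1$. But for $t>0$ the eigenvalues of $H^{-r}-H_t^{-r}$ are asymptotic to $rt/j$, so this operator is not trace class.

\subsection*{Theorem~\ref{B} contains Theorems 4.6 and 4.7 of \cite{PS2}}
These theorems start from the spectral shift functions of \cite[Theorems 39 and 40]{CNP} (see also \cite[Remark 4.8]{PS2}). With $u(x)=x-i$, the two settings are as follows.
\begin{enumerate}
\item Condition $(C_{n,1})$ holds, $n\ge2$, and the order $k\ge1$ is arbitrary. The class $\F$ consists of the $f\in C^k(\R)$ such that $fu^{2n}$ is bounded, $f^{(l)}u^{n+l+1}\in C_0(\R)$ for $1\le l\le k$, and $f^{(k)}u^{\max(k,n)}$ has an integrable Fourier transform.
\item Condition $(C_{n,n})$ holds and $k=n$. The class $\F$ consists of the $f\in C^n(\R)$ such that $f^{(l)}u^l$ has an integrable Fourier transform for $0\le l\le n$, and $f^{(l)}u^{l-1}\in L^1(\R)$ for $1\le l\le n$.
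\end{enumerate}
In both settings $(C_{\max(n,k),k})$ holds, by \eqref{mono}. Property (F1) holds with $N=2n+1$, because $g,g'\in L^2(\R)$ implies that $g$ has an integrable Fourier transform. In both classes $x^{k-1}f^{(k)}\in L^1(\R)$, and $x^lf^{(l)}(x)\to0$ at infinity for $l<k$; in the second class this is the Riemann--Lebesgue lemma. So (F2) follows by integration by parts.

Finally, suppose that $H\ge m$ and $\|V\xi\|\le a\|H\xi\|+b\|\xi\|$ on $\dom H$, with $a<1$. The support endpoint in \cite{PS2} is $m$ if $V\ge0$, and $m-\max\{a|m|+b,\ b/(1-a)\}$ otherwise. This is a common lower bound of $H$ and $H+V$ by \cite[Theorem V.4.11]{Ka}, so it is an allowed value of $\Lambda$. The case $H\le m$ is symmetric.

\end{document}
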